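\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\wh{\widehat}

\title[Profinite triviality]{An elementary proof that profinite triviality is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bridson and Wilton that the existence of a non-trivial finite quotient is undecidable for finitely presented groups. Their Encoding Theorem is obtained from one explicit presentation and a calculation with permutations of six points. We also prove the required form of Slobodskoi's theorem directly from Turing machines, so the whole argument is self-contained. It uses no normal form theorems and no results on residual finiteness.
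\end{abstract}

\maketitle

\section{Introduction}

Adyan \cite{Adyan} and Rabin \cite{Rabin} showed in the 1950s that the trivial group cannot be recognised algorithmically from a finite presentation. Their method gives no control over finite quotients, and the corresponding question for profinite completions was answered only much later, by Bridson and Wilton \cite{BW}. The aim of this paper is to give an elementary proof of their theorem.

\begin{thmA}[Bridson--Wilton]\label{t:main}
It is undecidable whether a finitely presented group has a proper subgroup of finite index.
\end{thmA}

More precisely, we construct a recursive sequence of finite presentations of groups $G_n$ such that the set of $n$ for which $G_n$ has such a subgroup is recursively enumerable but not recursive. As in \cite{BW}, a geometric refinement follows.

\begin{thmA}[Bridson--Wilton]\label{t:covers}
It is undecidable whether a compact, connected, non-positively curved square complex has a connected covering of finite degree greater than one.
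\end{thmA}

Write $\wh G$ for the profinite completion of a group $G$. Thus $\wh G\cong 1$ means that $G$ has no non-trivial finite quotient, or equivalently no proper subgroup of finite index, and $w=_{\wh G}1$ means that $w$ dies in every finite quotient of $G$. Theorem \ref{t:main} has two ingredients. The first is Slobodskoi's theorem \cite{Slob}, which provides a finitely presented group in which the condition $w=_{\wh G}1$ is undecidable. The second is the central technical result of \cite{BW}.

\begin{thmA}[Encoding Theorem]\label{t:tech}
From a finite presentation $\langle A\mid R\rangle$ of a group $G$ and a word $w$ in the free group $F(A)$, one can compute a finite presentation of a group $G_w$ such that
\[
\wh G_w\cong 1\iff w=_{\wh G}1 .
\]
Moreover, if $w=_G1$ then $G_w$ is trivial.
\end{thmA}

The proof in \cite{BW} requires a strengthened omnipotence theorem for virtually free groups, the construction of malnormal subgroups by means of fibre products, and Wise's theorem \cite{Wise} that malnormal amalgams of virtually free groups are residually finite.

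The closest work to ours is a recent paper of van Dobben de Bruyn and Slofstra \cite[Section 2]{DS}, which already contains a much lighter proof of Theorem \ref{t:main}, valid within the class of solution groups. They give an Adyan--Rabin construction for groups generated by involutions. It adjoins a central involution and then forms iterated amalgams with elementary abelian groups, copies of the magic square group and copies of $A_8$. Finite quotients come from the residual finiteness of amalgams of finite groups, and undecidability is imported from \cite{Slofstra}. Two of the ideas used below appear there: to work with involutions, and to let a finite simple group pass triviality from one element to another.

Our proof of Theorem \ref{t:tech} needs no amalgams. Once the generators have been written in terms of involutions, we add just two more generators and write down their action on a finite set. For a reader who grants Slobodskoi's theorem, this is the entire proof of Theorem \ref{t:main}. But we also give a short proof of Slobodskoi's theorem, again by writing down a finite action. The only facts quoted in the proof of Theorem \ref{t:main} are then that there is a universal partial recursive function and that partial recursive functions can be computed by Turing machines.

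Section \ref{s:slobo} treats Slobodskoi's theorem. In Section \ref{s:strategy} we define $G_w$ and explain the purpose of its relations. In Section \ref{s:proof} we construct its finite quotients and deduce Theorems \ref{t:tech} and \ref{t:main}. Section \ref{s:npc} recalls how Theorem \ref{t:covers} follows; we claim no novelty for that step.

Throughout, $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. Groups act on sets on the right, so permutations are multiplied from left to right. Homomorphisms are written on the left.

\section{Slobodskoi's theorem}\label{s:slobo}

Let $f_0,f_1,\dots$ be the standard enumeration of the partial recursive functions, and put $S_i=\{n\mid f_n(n)=i\}$ for $i=0,1$. These sets are \emph{recursively inseparable}: no recursive set $D$ contains $S_1$ and is disjoint from $S_0$. Indeed, if $f_k$ were the characteristic function of $\N\smallsetminus D$, then $k\in D$ would imply $k\in S_0$, and $k\notin D$ would imply $k\in S_1$.

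We prove Slobodskoi's theorem in the following form.

\begin{theorem}\label{t:slobo}
There are a finitely presented group $G$ and a recursive sequence of words $w_n$ in its generators such that:
\begin{enumerate}
\item if $n\in S_0$ then $w_n=_G1$;
\item if $n\in S_1$ then $w_n\neq_{\wh G}1$.
\end{enumerate}
\end{theorem}

The plan is to prove a similar statement for a monoid $M$, and then to make $M$ act by endomorphisms on a subgroup of $G$.

\subsection{From a machine to a monoid}

Fix a deterministic one-tape Turing machine with two halting states $h_0,h_1$ which, on input $n$ written in unary, halts in state $h_i$ if and only if $n\in S_i$. Let $\Sigma$ be its tape alphabet, including the blank $\square$. Let $B$ be the disjoint union of $\Sigma$, the set of states, and an end marker $\#$.

A \emph{configuration} is a word $\#uqv\#$, where $q$ is a state and $u,v\in\Sigma^*$. The head scans the first letter of $v$, or a blank if $v$ is empty. Let $c_n$ be the initial configuration for input $n$. The machine is described by the following rewriting rules, where $q$ ranges over the non-halting states, $a$ and $d$ range over $\Sigma$, and the instruction for $(q,a)$ writes $a'$ and enters state $q'$:
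\[
\begin{array}{ll}
qa\to a'q' &\text{if the instruction moves right},\\[2pt]
dqa\to q'da',\quad \#qa\to\#q'\square a' &\text{if the instruction moves left},\\[2pt]
q\#\to q\square\# .&
\end{array}
\]
By inspection:
\begin{enumerate}
\item[(i)] applying a rule to a configuration, forwards or backwards, gives a configuration;
\item[(ii)] a non-halting configuration has exactly one successor, and a halting configuration has none;
\item[(iii)] no rule, applied forwards, decreases length.
\end{enumerate}
Let $M$ be the monoid generated by $B$, with a relation $\ell=\ell'$ for each rule $\ell\to\ell'$.

\begin{lemma}\label{l:monoid}
If $n\in S_0$ then $c_n\in Mh_0M$. If $n\in S_1$ then there is a homomorphism $v\mapsto\bar v$ from $M$ to the multiplicative monoid of a finite ring $\Lambda$ such that $\bar c_n\neq0$, $\bar h_0=0$, and $\bar b$ is nilpotent for every $b\in B$.
\end{lemma}

\begin{proof}
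If $n\in S_0$ then the rules take $c_n$ to a word containing $h_0$.

Suppose that $n\in S_1$. Let $c_*$ be the halting configuration reached from $c_n$, and let $C$ be the set of configurations that lead to $c_*$ in zero or more steps. By (ii), if $c'$ is the successor of a configuration $c$, then $c\in C$ if and only if $c'\in C$. Together with (i), this shows that every word equal to $c_n$ in $M$ belongs to $C$. Such a word has length at most $|c_*|$, by (iii). It does not contain $h_0$, because the only halting configuration in $C$ is $c_*$, whose state is $h_1$.

It follows that the two-sided ideal
\[
I=\{v\in M\mid c_n\notin MvM\}
\]
contains $h_0$ and every product of more than $|c_*|$ generators. It does not contain $c_n$. Take $\Lambda$ to be the quotient of the monoid algebra $\mathbb F_2[M]$ by the span of $I$. The finite set $M\smallsetminus I$ is a basis for $\Lambda$, and the three assertions follow.
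\end{proof}

\subsection{From the monoid to a group}

Let $F$ be the free group on $Y=B\sqcup\{e\}$. For $b\in B$, let $\phi_b$ be the endomorphism of $F$ that fixes every letter of $B$ and satisfies
\[
\phi_b(e)=[e,b].
\]
For a word $v=b_1\cdots b_k\in B^*$, put $\phi_v=\phi_{b_1}\circ\dots\circ\phi_{b_k}$.

Define $G$ to be the group generated by $Y$ and further letters $\sigma$ and $t_b$ $(b\in B)$, subject to the finitely many relations
\begin{align}
[y',y^\sigma]&=1 &&(y,y'\in Y),\label{e:comm}\\
y^{t_b}&=y\,\phi_b(y)^\sigma &&(y\in Y,\ b\in B),\label{e:graph}\\
\phi_\ell(e)&=\phi_{\ell'}(e) &&(\ell\to\ell'\text{ a rule}),\label{e:rules}\\
\phi_{h_0}(e)&=1.\label{e:halt}
\end{align}
Put $w_n=\phi_{c_n}(e)$.

\begin{proof}[Proof of Theorem \ref{t:slobo}]
(1) Let $K$ be the image of $F$ in $G$. By \eqref{e:comm}, $K$ commutes with $K^\sigma$, so $f\mapsto f\,\phi_b(f)^\sigma$ is a homomorphism $F\to G$. By \eqref{e:graph} it agrees with $f\mapsto f^{t_b}$ on generators, hence everywhere. In particular, $f=_G1$ implies $\phi_b(f)=_G1$. So each $\phi_b$ descends to an endomorphism of $K$, for which we keep the same name.

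For each rule $\ell\to\ell'$, the endomorphisms $\phi_\ell$ and $\phi_{\ell'}$ of $K$ fix $B$ pointwise and agree on $e$ by \eqref{e:rules}, so they are equal. Therefore $\phi_v\in\mathrm{End}(K)$ depends only on the image of $v$ in $M$. If $n\in S_0$ then $c_n=_Muh_0v$ for some $u,v\in B^*$, and so
\[
w_n=_G\phi_u\bigl(\phi_{h_0}(\phi_v(e))\bigr).
\]
Every $\phi_b$ maps the normal closure of $e$ in $K$ into itself, and $\phi_{h_0}$ kills this normal closure by \eqref{e:halt}. Hence $w_n=_G1$.

(2) Let $n\in S_1$, let $\Lambda$ be the ring given by Lemma \ref{l:monoid}, and consider the finite group
\[
P=\left\{\begin{pmatrix}1&\lambda\\0&\mu\end{pmatrix}\ \middle|\ \lambda\in\Lambda,\ \mu\in\Lambda^\times\right\}.
\]
Since each $\bar b$ is nilpotent, $1+\bar b$ is a unit, and we may define a homomorphism $\theta:F\to P$ by
\[
\theta(e)=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\theta(b)=\begin{pmatrix}1&0\\0&1+\bar b\end{pmatrix}\quad(b\in B).
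\]
Let $\psi_b:P\to P$ replace the entry $\lambda$ by $\bar b\lambda$. This is an endomorphism, because the upper right entry of a product is $\lambda'+\lambda\mu'$. It fixes the diagonal matrices, and
\[
\psi_b(\theta(e))=\begin{pmatrix}1&\bar b\\0&1\end{pmatrix}=\theta([e,b]).
\]
Thus $\psi_b\circ\theta=\theta\circ\phi_b$, and for every word $v=b_1\cdots b_k$ we have
\[
\theta(\phi_v(e))=\psi_{b_1}\circ\dots\circ\psi_{b_k}(\theta(e))=\begin{pmatrix}1&\bar v\\0&1\end{pmatrix}.
\]
Hence $\theta$ respects \eqref{e:rules} and \eqref{e:halt}, and $\theta(w_n)\neq1$.

Now let the generators of $G$ act on the finite set $P\times P$ by the permutations
\begin{align*}
(g,g')\cdot y&=(g\,\theta(y),\,g')\qquad(y\in Y),\\
(g,g')\cdot\sigma&=(g',g),\\
(g,g')\cdot t_b&=(g,\,g'\psi_b(g)).
\end{align*}
An element $f\in F$ multiplies the first coordinate on the right by $\theta(f)$, and $f^\sigma$ does the same to the second coordinate. So \eqref{e:comm}, \eqref{e:rules} and \eqref{e:halt} hold, and $w_n$ acts non-trivially. Finally,
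\[
(g,g')\cdot y^{t_b}=\bigl(g\,\theta(y),\ g'\psi_b(g)^{-1}\psi_b(g\,\theta(y))\bigr)
=\bigl(g\,\theta(y),\ g'\theta(\phi_b(y))\bigr),
\]
which is \eqref{e:graph}. We have defined an action of $G$ on a finite set in which $w_n$ survives.
\end{proof}

\begin{remark}
We make no claim of novelty for the statement of Theorem \ref{t:slobo}. Slobodskoi \cite{Slob} simulated Minsky machines in groups; see also \cite[Section 2]{BW} and \cite{KMS}. A direct proof of inseparability using strings on stacks is given in \cite[Section 10]{OML}. Several devices in our proof are also borrowed. The monoid $M$ is essentially Post's \cite{Post}. Lemma \ref{l:monoid} is a form of Gurevich's theorem \cite{Gur}, proved by the standard method of factoring out non-divisors \cite[Section 5]{Sapir}. The use of iterated commutators in place of products comes from the work of Slobodskoi and Kharlampovich \cite[Section 6]{Sapir}. With the identity map in place of $\phi_b$, relations \eqref{e:comm} and \eqref{e:graph} and their realisation on $P\times P$ are the \emph{mitosis} of Baumslag, Dyer and Heller \cite{BDH}. What shortens the proof is that a mitosis twisted by $\phi_b$ forces $\phi_b$ to be an endomorphism, and does so compatibly with finiteness even when that endomorphism is not injective.
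\end{remark}

\section{A strategy for proving Theorem \ref{t:tech}}\label{s:strategy}

Now let $G=\langle a_1,\dots,a_m\mid R\rangle$ be any finitely presented group, and let $w$ be a word in its generators. As in the Adyan--Rabin construction, we want the death of $w$ to bring down every generator of $G_w$. We arrange this by three applications of the fact that $g^2=g^3=1$ implies $g=1$.

\subsection{The presentation}

The generators of $G_w$ are $a_1,\dots,a_m$, the letters of
\[
X=\{x_0,x_1,\dots,x_m,\ y_1,\dots,y_m\},
\]
and two further letters $r,s$. Write $z$ for the word $[x_0,w]$. The relations are those in $R$, together with
\begin{align}
a_i=x_iy_i,\qquad x^2&=1 &&(1\le i\le m,\ x\in X),\label{e:one}\\
r^3=(xr)^3&=1 &&(x\in X),\label{e:two}\\
s^2=(rs)^2=(sz)^3&=1.\label{e:three}
\end{align}
This presentation is plainly computable from the input, and $a_i\mapsto a_i$ defines a homomorphism $G\to G_w$.

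\begin{lemma}\label{l:collapse}
Every homomorphism from $G_w$ that kills $w$ is trivial.
\end{lemma}

\begin{proof}
In the image we have $z=1$. Then $s^2=s^3=1$, so $s=1$. Then $r^2=r^3=1$, so $r=1$. Then $x^2=x^3=1$ for every $x\in X$, so $x=1$. Finally $a_i=x_iy_i=1$.
\end{proof}

\subsection{Finding finite quotients}

It remains to show that these relations can be satisfied non-trivially in a finite group whenever $w\neq_{\wh G}1$. The obstacle is that we must write down $G_w$ without knowing the orders of $w$ and the $a_i$ in the relevant finite quotient of $G$. This is why omnipotence is needed in \cite{BW}. Here we make no attempt to control those orders. Instead, relations \eqref{e:two} and \eqref{e:three} refer to $G$ only through $X$ and $z$, and in a suitable symmetric group these can be given order at most two, whatever the quotient.

\section{The proof of Theorem \ref{t:tech}}\label{s:proof}

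In Steps 1--3 we assume that $w\neq_{\wh G}1$, and we satisfy \eqref{e:one}, \eqref{e:two} and \eqref{e:three} in turn. Let $G_1$ be the group generated by the $a_i$ and $X$, subject only to $R$ and \eqref{e:one}.

\subsection*{Step 1: passing to involutions}

\begin{lemma}\label{l:inv}
The group $G_1$ has a finite quotient $Q$ in which $z$ has order exactly two.
\end{lemma}

\begin{proof}
By assumption, $G$ acts on a finite set in such a way that $w$ moves some point $p$. Let $\Delta$ be the disjoint union of two copies of this $G$-set, and let $p,p'$ be the two copies of that point.

Every permutation of $\Delta$ is a product of two permutations whose squares are trivial: identifying a cycle with $\Z/k$, the map $j\mapsto j+1$ is $j\mapsto-j$ followed by $j\mapsto1-j$. Choose $x_i,y_i$ in this way so that $a_i=x_iy_i$ for $1\le i\le m$, and let $x_0$ be the transposition $(p\ \ p')$. This defines an action of $G_1$ on $\Delta$, in which
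\[
z=x_0^{-1}x_0^w=(p\ \ p')(pw\ \ p'w)
\]
is a product of two disjoint transpositions. Let $Q$ be the image of $G_1$ in $\mathrm{Sym}(\Delta)$.
\end{proof}

\subsection*{Step 2: the permutation $r$}

Let $\Omega=Q\times\{1,2,3\}$. Let $G_1$ act by right translation on the first two layers and trivially on the third, and let $r$ permute the layers cyclically:
\[
(q,i)\cdot g=\begin{cases}(qg,i)&i=1,2,\\ (q,i)&i=3,\end{cases}
\qquad\qquad (q,i)\cdot r=(q,i+1),
\]
where $g\in G_1$ and the index is read modulo $3$. Clearly $r^3=1$. For $x\in X$, the permutation $(xr)^3$ carries a point once through each layer, and multiplies its first coordinate by $x$ in exactly two of them. So it sends $(q,i)$ to $(qx^2,i)=(q,i)$. Thus \eqref{e:two} holds.

\subsection*{Step 3: the permutation $s$}

Since $z$ has order two in $Q$, the six-point sets $\{q,qz\}\times\{1,2,3\}$ partition $\Omega$. Each is invariant under $z$ and $r$. In each of them, fix the choice of $q$, and write $i$ for $(q,i)$ and $i'$ for $(qz,i)$. On these six points,
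\[
z=(1\ 1')(2\ 2'),\qquad r=(1\ 2\ 3)(1'\ 2'\ 3').
\]
Define $s$ on each six-point set by
\[
s=(2\ 3)(1'\ 3').
\]
Then
\[
rs=(1\ 3)(1'\ 2'),\qquad sz=(1\ 1'\ 3')(2\ 3\ 2'),
\]
so $s^2=(rs)^2=(sz)^3=1$ on all of $\Omega$. Thus \eqref{e:three} holds.

\subsection*{Step 4: the conclusion}

\begin{proof}[Proof of Theorem \ref{t:tech}]
If $w\neq_{\wh G}1$ then Steps 1--3 give an action of $G_w$ on the finite set $\Omega$ in which $r$ acts non-trivially, so $\wh G_w\ncong1$.

If $w=_{\wh G}1$ then any homomorphism from $G_w$ to a finite group kills $w$, as one sees by composing it with $G\to G_w$. By Lemma \ref{l:collapse} the homomorphism is trivial, so $\wh G_w\cong1$. If $w=_G1$, the same lemma applied to the identity map shows that $G_w$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $G$ and $w_n$ from Theorem \ref{t:slobo}, and consider the recursive sequence of presentations of the groups $G_{w_n}$. Let $D$ be the set of $n$ for which $G_{w_n}$ has a non-trivial finite quotient. This set is recursively enumerable, since one can search for a non-trivial homomorphism to a finite symmetric group. By Theorems \ref{t:slobo} and \ref{t:tech}, $D$ contains $S_1$ and is disjoint from $S_0$. So $D$ is not recursive.
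\end{proof}

\begin{remark}
The group $G_{w_n}$ is trivial when $n\in S_0$. So no algorithm can distinguish trivial groups from groups with a non-trivial finite quotient, even if it is promised that the input is of one of these two kinds and need only halt on such inputs. To see this, note that such an algorithm would give a partial recursive function $f_k$ equal to $1$ on $S_0$ and to $0$ on $S_1$ and defined on both. This alone is no contradiction, so the halting requirement cannot be dropped; indeed, under the promise one can search simultaneously for a proof of triviality and for a finite quotient. What the proof does show is that no algorithm \emph{halting on all finite presentations} separates the two kinds: they are recursively inseparable.
\end{remark}

\begin{remark}
The permutations $r,z,s$ of Step 3 generate $A_5$, acting on six points. This single copy of $A_5$ plays the role of the copies of $A_8$ in \cite{DS}. The replacement of $w$ by a commutator of known order in Step 1 also has precedents; see \cite[Proposition 3.1]{MV} and the work of Coudron and Slofstra cited there.
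\end{remark}

\section{Non-positively curved square complexes}\label{s:npc}

For completeness, we reproduce the deduction of Theorem \ref{t:covers} from Theorem \ref{t:main} given in \cite[Section 7]{BW}. It uses two published facts. First, a finite square complex is non-positively curved if and only if no vertex link contains a cycle with fewer than four edges \cite[Chapter II.5]{BH}. Second, there is a finite square complex $Z$ whose universal cover is a product of two regular trees and whose fundamental group is infinite and simple \cite{BM}.

\begin{proof}[Proof of Theorem \ref{t:covers}]
Project a line in one of the tree factors to $Z$, and cut it between two traversals of the same oriented edge. This gives a locally geodesic edge-loop $\gamma$ in $Z$, of length $k\geq1$ say.

Let $G=\langle A\mid\rho_1,\dots,\rho_l\rangle$, where we may assume that the relators are non-empty and cyclically reduced. Take a rose with petals indexed by $A$, and subdivide each petal into $k$ edges. For each $j$, take a copy $Z_j$ of $Z$ and subdivide each square into a $|\rho_j|\times|\rho_j|$ grid. The loop $\rho_j$ in the rose and the copy $\gamma_j$ of $\gamma$ in $Z_j$ now both have $k|\rho_j|$ edges. Join them by a cylinder consisting of one ring of squares. The resulting complex $W$ is computable from the presentation.

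The cylinders alter vertex links by adding arcs of two edges. The attaching loops are local geodesics, so the ends of each new arc are at distance at least two in the old link. Hence no cycle with fewer than four edges is created, and $W$ is non-positively curved.

By van Kampen's theorem, $\pi_1W$ is obtained from $F(A)*\pi_1Z_1*\dots*\pi_1Z_l$ by imposing the relations $\rho_j=\gamma_j$. Any homomorphism to a finite group kills the infinite simple groups $\pi_1Z_j$, and the quotient of $\pi_1W$ by their normal closure is $G$. So $\pi_1W$ and $G$ have the same finite quotients. Thus $W$ has a connected covering of finite degree greater than one if and only if $G$ has a proper subgroup of finite index, and Theorem \ref{t:main} applies.
\end{proof}

\medskip
\noindent\emph{Correction to Remark 4.2.} The second sentence of that remark, about algorithms that need only halt on promised inputs, is false, for the reason given later in the remark. The assertion intended is its last sentence, recursive inseparability. The remark is not used in any proof.

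\end{document}
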